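\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sp}{\mathscr{S}}
\newcommand{\RA}{\mathscr{R}}
\newcommand{\Ap}{\mathcal{A}^p}
\newcommand{\EEnd}{\mathscr{E}nd}
\newcommand{\HHom}{\mathscr{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}

\begin{document}
\title[Higher-rank DT invariants are not symplectic invariants]{Higher-rank Donaldson--Thomas invariants\\ are not symplectic invariants}
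\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct two deformation equivalent, hence symplectomorphic, minimal projective three-folds on which rank two Donaldson--Thomas and PT invariants are defined and take different values. On both, the moduli space of DT-instantons, Higgs fields included, is compact and regular. One is empty, and the other is an abelian four-fold with a nonzero Donaldson polynomial. Thus counting DT-instantons does not give an invariant of symplectic six-manifolds.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we ask whether moduli spaces of higher-rank objects give invariants of arbitrary three-folds, and show that they do not.

Ideal sheaves and stable pairs have deformation invariant counts on every smooth projective three-fold $X$ \cite{MNOP,PT}. Their higher-rank analogues are stable sheaves and PT-stable objects. These also have proper moduli spaces on every $X$ when semistability implies stability; for PT-stable objects this is a theorem of Lo \cite{Lo1,Lo2}. A virtual class, however, is available only when the trace-free groups
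\[
\Ext^3(E,E)_0\cong\Hom(E,E\otimes K_X)_0^\ast
\]
vanish \cite{Thomas}. The natural remedy is to count pairs $(E,\varphi)$, where $\varphi:E\to E\otimes K_X$ is a Higgs field. Polystable pairs correspond to solutions of the DT-instanton equations. These equations are elliptic on any symplectic six-manifold, and they have been studied in the hope of extending Donaldson--Thomas theory to that setting \cite{Tanaka,BO}. We show that the count of solutions depends on the complex structure, even when only K\"ahler structures with compact and regular moduli spaces are compared.

Let $T$ be a complex elliptic curve. On a variety mapping to $\PP^3\times T$, write $h$ for the hyperplane class and $F$ for the class of a fibre over $T$. Put $H=h+NF$ for any fixed integer $N\geq 3$, and let $v$ be the Chern character with
\begin{equation}\label{eq-v}
\mathrm{rank}=2,\qquad c_1=h-2F,\qquad c_2=\tfrac12(h^2-hF),\qquad c_3=0 .
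\end{equation}
Our main result is the following. The Donaldson class $\tau$ and the instanton equations are recalled in Section \ref{sec-stab}.

\begin{theorem}\label{theorem-main}
Let $X_1\subset\PP^3\times T$ be a smooth hypersurface of bidegree $(4,4)$. There is a smooth double cover $X_2$ of a hypersurface of bidegree $(2,2)$ with the following properties.
\begin{enumerate}
\item The three-folds $X_1$ and $X_2$ are minimal of Kodaira dimension one. They are joined by a chain of smooth projective deformations that preserve $h$ and $F$, and along which $H$ is ample. For any K\"ahler forms of class $H$, there is a symplectomorphism $X_1\to X_2$ preserving $h$ and $F$.
\item On $X_1$ there is no $\mu$-semistable Higgs sheaf of class $v$, and no PT-semistable object of class $-v$.
\item On $X_2$, every $\mu$-semistable Higgs sheaf of class $v$ is a $\mu$-stable vector bundle $G$ with zero Higgs field, and $\Ext^2(G,G)_0=\Ext^3(G,G)_0=0$. The PT-semistable objects of class $-v$ are the shifts $G[1]$, and they are PT-stable. With determinant fixed, their moduli space is an abelian four-fold $P$, and
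\[
\int_P\tau(h^2)^4=12288 .
\]
\item Let $V$ be the smooth bundle underlying the bundles in $P$, regarded also as a bundle on $X_1$ by (1). The moduli space of DT-instantons on $V$ is empty on $X_1$. On $X_2$ it is $P$, and every solution is irreducible and regular.
\end{enumerate}
\end{theorem}

Gromov--Witten invariants and rank one DT and PT invariants are unchanged by deformation. The theorem therefore has the following consequences.

\begin{coro}\label{coro-main}\
\begin{enumerate}
\item No invariant of closed symplectic six-manifolds with a rank two bundle agrees with the Donaldson polynomial of the DT-instanton moduli space whenever that space is compact, regular and free of reducibles.
\item The rank two DT and PT invariants have no deformation invariant extension to all polarised three-folds. This remains true if one allows arbitrary corrections from semistable Higgs sheaves with nonzero Higgs field.
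\item Even when they are defined, these invariants are not determined by the Gromov--Witten and rank one invariants together with the topology and Chern classes of the polarised three-fold.
\end{enumerate}
\end{coro}

Along our path from $X_1$ to $X_2$, no strictly semistable or singular sheaf of class $v$ appears. The invariant changes where the space of Higgs fields on each bundle jumps from zero to a line of non-nilpotent fields. Our example has rank two and is not simply connected. We make no claim about other ranks or about three-folds of general type, and the Calabi--Yau and Fano theories are not affected.

\subsection{Related Work}

Following the programme of Donaldson and Thomas \cite{DT}, Thomas \cite{Thomas} constructed virtual classes for stable sheaves with $\Ext^3(E,E)_0=0$. They are invariant in families on all of whose fibres this vanishing holds. In Theorem \ref{theorem-main}, it holds at both ends of the deformation but fails in between.

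PT-stability is one of Bayer's polynomial stabilities \cite{Bayer}. Its moduli spaces were constructed by Lo \cite{Lo1,Lo2}, and their projectivity was studied by Pavel and Tajakka \cite{PaTa}. Toda \cite{Toda} used them to prove a higher-rank DT/PT correspondence on Calabi--Yau three-folds. On such three-folds, Feyzbakhsh and Thomas \cite{FT} expressed higher-rank invariants in terms of rank one invariants, assuming a Bogomolov--Gieseker inequality. Li, Liu, Perry and Zhao \cite{LLPZ} made this unconditional, and Karpov \cite{Karpov} obtained a reduction to rank zero for certain Fano three-folds. Corollary \ref{coro-main}(3) shows that there is no reduction to rank one in general.

The DT-instanton equations go back to Thomas's thesis \cite{Thesis}, and appeared independently in physics \cite{BKS}. Tanaka \cite{Tanaka} developed their deformation theory on symplectic six-manifolds. Their orientations are treated by Joyce, Tanaka and Upmeier \cite{JTU}. Ball and Oliveira \cite{BO} found homogeneous solutions on a flag manifold that become reducible and disappear as a non-K\"ahler almost Hermitian structure varies. In our example the symplectic form is fixed and there are no reducibles. Higgs sheaves are also sheaves on the Calabi--Yau four-fold $K_X$, and so fall within the theories of Cao--Leung \cite{CL} and Oh--Thomas \cite{OT}.

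The ingredients of our construction are classical. The deformation of a double quadric to a quartic is a case of a construction of Mori \cite{Mori}. The bundle $\Sp$ below is a spinor bundle of a quadric fibration, for which see Kuznetsov \cite{Kuz}. Polarisations close to the fibre class, and spectral data for sheaves on K3 fibrations, appear in \cite{Thomas,AHS}. Section \ref{sec-em} uses elementary modifications in the manner of Langton \cite{Langton}.

\subsection{Notation}

We work over $\CC$, and Chern classes lie in rational cohomology. For a rank two sheaf $G$ we put
\[
\Delta(G)=4c_2(G)-c_1(G)^2=c_1(G)^2-4ch_2(G).
\]
A subscript $0$ denotes a trace-free part. Line bundles on $\PP^3$ or $T$ are pulled back without change of notation. For a scheme or sheaf over $T$, the subscripts $p$ and $\eta$ denote restriction to the fibres over a closed point $p$ and over the generic point $\eta$.

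We write $A$ and $B$ for line bundles of degree two on $T$, and choose $A$ so that $X_1\in|\OO(4)\otimes A^2|$. We put
\[
D=\OO(1)\otimes A^{-1}.
\]

\subsection{Stability Conditions and Instantons}\label{sec-stab}

A \emph{Higgs sheaf} on $(X,H)$ is a torsion-free sheaf $G$ with a trace-free map $\varphi:G\to G\otimes K_X$. It is $\mu$-semistable if $\mu(G')\leq\mu(G)$ for all nonzero $\varphi$-invariant subsheaves $G'$, where $\mu=c_1H^2/\mathrm{rank}$. In particular, a Gieseker semistable sheaf with $\varphi=0$ is a $\mu$-semistable Higgs sheaf.

PT-stability is defined on the heart $\Ap=\langle\Coh_{\leq1}(X),\Coh_{\geq2}(X)[1]\rangle$; see \cite[Section 1.3]{Lo2}. We need only two of its properties.
\begin{itemize}
\item[(a)] If $C\in\Ap$ is PT-semistable of nonzero rank, then $H^{-1}(C)$ is torsion-free and $\mu$-semistable, and $H^0(C)$ has finite length \cite[Lemma 3.3]{Lo1}.
\item[(b)] If $C,C'\in\Ap$ have nonzero rank and $\mu(H^{-1}(C'))<\mu(H^{-1}(C))$, then $C'$ has smaller phase than $C$. This is read off from the two leading terms of the central charge.
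\end{itemize}

For a family $\EE$ of rank two bundles on $X$ with base $M$, and a class $\gamma\in H^4(X,\QQ)$, the Donaldson class is
\[
\tau(\gamma)=\tfrac14\,\mathrm{pr}_{M\ast}\bigl(\Delta(\EE)\cdot\gamma\bigr)\in H^2(M,\QQ).
\]
It depends only on the associated topological $SO(3)$-bundle, whose first Pontryagin class is $-\Delta(\EE)$. The Donaldson polynomial of a compact oriented manifold $M$ of real dimension $2d$ is $\gamma\mapsto\int_M\tau(\gamma)^d$.

Now let $(X,\omega)$ be a closed symplectic six-manifold with a compatible almost complex structure, and let $V$ be a Hermitian bundle of rank two. A \emph{DT-instanton} is a unitary connection $\nabla$ inducing a fixed connection on $\det V$, together with a form $u\in\Omega^{0,3}(\End_0V)$, such that
\begin{equation}\label{eq-DT}
(F_\nabla)_0^{0,2}+\bar\partial_\nabla^{\,\ast}u=0,\qquad i\Lambda(F_\nabla)_0+[\varphi,\varphi^\ast]=0 .
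\end{equation}
Here $\varphi=u^\ast$ is a section of $\End_0V\otimes K_X$, and the bracket uses the metric on $K_X$. Solutions are taken modulo unitary gauge transformations of determinant one. The equations involve only the induced $SO(3)$-connection, so the choice of connection on $\det V$ is immaterial. A solution is \emph{regular} if the linearisation of \eqref{eq-DT} is surjective.

\section{A Family of K3-Fibred Three-folds}

\subsection{The Deformation}

Choose a general section $q\in H^0(\PP^3\times T,\OO(2)\otimes A)$. Since $A$ is generated by two sections $a_1,a_2$, we can write $q=a_1q_1+a_2q_2$ with $q_1,q_2$ general quadratic forms. The hypersurface $W=\{q=0\}$ is smooth, and the discriminant $\det q\in H^0(T,A^4)$ has eight simple zeros. Thus the projection $w:W\to T$ has eight fibres that are quadric cones of rank three, and its other fibres are smooth. The monodromy around each cone exchanges the two rulings.

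For $g\in H^0(\PP^3\times T,\OO(4)\otimes B^2)$, let
\[
X(B,g)=\{q=0,\ y^2=g\}
\]
inside the total space of $\OO(2)\otimes B$, with tautological section $y$. Write $\nu:X(B,g)\to W$ for the double cover, and put $f=w\circ\nu$. We call $(B,g)$ \emph{good} if $X(B,g)$ is smooth and all fibres of $f$ are integral.

\begin{lemma}\label{lemma-good}
For every $B$, the pair $(B,g)$ is good for general $g$.
\end{lemma}

\begin{proof}
The branch divisor is smooth by Bertini's theorem. Since $W_p$ is normal, the fibre over $p$ is integral unless $g|_{W_p}$ is the square of a section of $\OO_{W_p}(2)$. These squares form a set of dimension $9$ in the $25$-dimensional space $H^0(\OO_{W_p}(4))$, and restriction of $g$ to this space is surjective. As $T$ is a curve, a general $g$ avoids the squares for all $p$.
\end{proof}

We define
\[
X_2=X(B,g)\quad\text{for any good pair with } B\not\cong A .
\]

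\begin{pro}[Deformation equivalence]\label{pro-def}
Part (1) of Theorem \ref{theorem-main} holds.
\end{pro}

\begin{proof}
By adjunction, $K_{X_1}=A^2$ and $K_{X(B,g)}=A\otimes B$. Both are pulled back from ample line bundles on $T$, so the three-folds are minimal of Kodaira dimension one.

The pairs $(B,g)$ are parametrised by a vector bundle over $\Pic^2(T)$, in which the good pairs form a Zariski open, hence connected, subset. By Lemma \ref{lemma-good}, $X_2$ deforms to $X(A,g_0)$ for a good pair $(A,g_0)$. In the total space of $\OO(2)\otimes A$, consider the family
\begin{equation}\label{eq-mori}
q=\varepsilon y,\qquad y^2=g_0\qquad(\varepsilon\in\CC).
\end{equation}
It is proper over $\CC$. Its central fibre $X(A,g_0)$ is smooth of the expected dimension, so the family is smooth near $\varepsilon=0$. For $\varepsilon\neq0$, the fibre is the hypersurface $q^2=\varepsilon^2g_0$ in $\PP^3\times T$. Finally, the smooth members of $|\OO(4)\otimes A^2|$ form a connected family containing $X_1$.

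Each of these three families maps to $\PP^3\times T$, by a map that is finite on every member. Hence $h$ and $F$ are preserved, and $H$ is relatively ample. Two K\"ahler forms of the same class are joined by a segment of K\"ahler forms. Ehresmann's theorem therefore gives a path of cohomologous symplectic forms between the given forms on $X_1$ and $X_2$, and Moser's theorem gives the symplectomorphism.
\end{proof}

Note that $\varepsilon$ in \eqref{eq-mori} is a section of $A\otimes B^{-1}$, so this deformation is available only when $B\cong A$. On all the three-folds above we have
\begin{equation}\label{eq-numbers}
h^3=h^2F=4,\qquad F^2=0 .
\end{equation}
The class \eqref{eq-v} has $\Delta=h^2+2hF$, and so
\begin{equation}\label{eq-delta}
\Delta\cdot F=4,\qquad \Delta\cdot h=12 .
\end{equation}
By the Lefschetz theorem for $X_1$ and deformation, all these three-folds have $H^2(X,\mathbb Z)=\mathbb Zh\oplus\mathbb ZF$ and $H^1(X,\mathbb Z)=H^1(T,\mathbb Z)$. Hence a sheaf of class $v$ acquires determinant $D$ after a twist by a line bundle in $\Pic^0(T)$. From now on we fix the determinant to be $D$.

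\subsection{The Spinor Bundle}

Let $x\in\PP^3$ be a common zero of $q_1$ and $q_2$. Then $\sigma=\{x\}\times T$ is a section of $w$. As $W$ is smooth, $x$ is a smooth point of every $W_p$. The sequence $0\to N_{\sigma/W}\to\OO_T^{3}\to A\to0$ gives $\det N_{\sigma/W}\cong D|_\sigma$. Also $H^\ast(W,D^{-1})=0$, since $\OO(-1)$ has no cohomology on a quadric surface.

The Serre construction \cite[Section 1]{Hartshorne} now gives a rank two vector bundle $\Sp$ on $W$ with determinant $D$, and an exact sequence
\begin{equation}\label{eq-serre}
0\to\OO_W\to\Sp\to I_\sigma\otimes D\to0 .
\end{equation}
On each fibre this restricts to the Koszul sequence
\begin{equation}\label{eq-serrep}
0\to\OO_{W_p}\to\Sp_p\to I_x(1)\to0 .
\end{equation}
If $W_p$ is smooth, then $\Ext^1(I_x(1),\OO)$ is one-dimensional. The bundle $\OO(1,0)\oplus\OO(0,1)$ also has a section vanishing exactly at $x$. Hence
\begin{equation}\label{eq-split}
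\Sp_p\cong\OO(1,0)\oplus\OO(0,1)\qquad\text{when $W_p$ is smooth}.
\end{equation}
The same holds on the geometric generic fibre.

\begin{lemma}\label{lemma-end}
For every $p\in T$ we have $H^\ast(\Sp_p(-1))=0$, and $H^i(\EEnd\,\Sp_p)=0$ for $i>0$. Moreover, $Rw_\ast\EEnd_0\,\Sp\cong A^{-2}$.
\end{lemma}

\begin{proof}
Neither $\OO_{W_p}(-1)$ nor $I_x$ has any cohomology. By \eqref{eq-serrep}, the same is true of $\Sp_p(-1)\cong\Sp_p^\vee$. Tensoring \eqref{eq-serre} with $\Sp^\vee$, we obtain
\[
Rw_\ast\EEnd\,\Sp\cong Rw_\ast(\Sp\otimes I_\sigma),
\]
and likewise on each fibre.

Again by \eqref{eq-serrep}, $\Sp_p$ is globally generated and has no higher cohomology. Hence $\Sp_p\otimes I_x$ has no higher cohomology, and there is an exact sequence of vector bundles on $T$
\[
0\to w_\ast\EEnd\,\Sp\to w_\ast\Sp\to\Sp|_\sigma\to0 .
\]
By \eqref{eq-serre}, $w_\ast\Sp$ is an extension of $(A^{-1})^{\oplus3}$ by $\OO_T$. Since $\det\Sp|_\sigma=A^{-1}$, the bundle $w_\ast\EEnd\,\Sp$ has rank two and determinant $A^{-2}$. Removing the scalars proves the last assertion.
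\end{proof}

Thus
\[
\RA:=w_\ast\EEnd\,\Sp=\OO_T\oplus A^{-2}
\]
is a commutative $\OO_T$-algebra, with fibres $\RA_p=\End(\Sp_p)$. The square of a trace-free endomorphism is a scalar. So the multiplication in $\RA$ is given by a section $s\in H^0(T,A^4)$.

\begin{lemma}\label{lemma-spectral}
The double cover $\pi:\tilde T=\Spec\RA\to T$ is a smooth connected curve of genus five. It is branched exactly at the eight points where $W_p$ is singular.
\end{lemma}

\begin{proof}
By \eqref{eq-split}, away from these points $\tilde T$ is the cover parametrising the two rulings. Hence $s$ vanishes to odd order at each of the eight points. Since $\deg A^4=8$, these zeros are simple and there are no others.
\end{proof}

\subsection{The Bundles $E_\xi$}\label{sec-Exi}

Let $X=X(B,g)$ for a good pair, and put $E=\nu^\ast\Sp$. By the Lefschetz theorem and Poincar\'e duality, a class in $H^4(W,\QQ)$ is determined by its products with $h$ and $F$. On $W$ we have $\sigma\cdot h=0$, $\sigma\cdot F=1$ and $h^3=h^2F=2$. It follows that $c_2(\Sp)=[\sigma]=\frac12(h^2-hF)$, so $E$ has class $v$.

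For a line bundle $\xi$ on $\tilde T$, the $\RA$-module $\pi_\ast\xi$ is free of rank one locally on $T$. We define
\[
\Sp_\xi=\Sp\otimes_{w^\ast\RA}w^\ast\pi_\ast\xi,\qquad E_\xi=\nu^\ast\Sp_\xi .
\]
Locally on $T$, these bundles are isomorphic to $\Sp$ and $E$. The determinant of a section of $\RA$ acting on $\Sp$ is its norm, so
\begin{equation}\label{eq-det}
\det E_\xi\cong D\otimes\Nm\xi .
\end{equation}

\begin{pro}\label{pro-ext}
For every $\xi$, we have
\[
Rf_\ast\EEnd_0\,E_\xi\cong A^{-2}\oplus(A\otimes B^{-1})[-2].
\]
In particular, the space of trace-free Higgs fields on $E_\xi$ is $H^0(T,A^{-1}\otimes B)$. If $B\not\cong A$, then $\Ext^1(E_\xi,E_\xi)_0$ has dimension four, and all other $\Ext^i(E_\xi,E_\xi)_0$ vanish.
\end{pro}

\begin{proof}
The natural map $\RA\to w_\ast\EEnd\,\Sp_\xi$ is an isomorphism, and the higher direct images vanish, as both statements are local on $T$. Hence $Rw_\ast\EEnd_0\,\Sp_\xi\cong A^{-2}$. Relative duality then gives
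\[
Rw_\ast(\EEnd_0\,\Sp_\xi\otimes\omega_{W/T})\cong A^2[-2].
\]
Since $\omega_{W/T}=\OO(-2)\otimes A$, we have
\[
\nu_\ast\OO_X=\OO_W\oplus\bigl(\omega_{W/T}\otimes A^{-1}\otimes B^{-1}\bigr).
\]
The first assertion follows from the projection formula. The others follow because $K_X=A\otimes B$, and a nontrivial line bundle of degree zero on $T$ has no cohomology.
\end{proof}

The same computation, on $X$ and on each of its fibres, gives
\begin{equation}\label{eq-endE}
f_\ast\EEnd\,E=\RA,\qquad f_\ast\HHom(E,E_\xi)=\pi_\ast\xi,\qquad \End(E_p)=\RA_p .
\end{equation}

\section{Classification of Semistable Higgs Sheaves}

Our aim is to show that the $E_\xi$ account for all semistable Higgs sheaves of class $v$. We first determine the restriction of such a sheaf to the generic fibre. We then compare the ways of extending it over the closed fibres.

\subsection{The Generic Fibre}

In this subsection, $X$ is either a smooth member of $|\OO(4)\otimes A^2|$ or $X(B,g)$ for a good pair. Its geometric generic fibre $S$ over $T$ is a K3 surface, polarised by $h$ with $h^2=4$.

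\begin{lemma}\label{lemma-sign}
Let $G$ be a torsion-free sheaf of rank two with $c_1(G)=h-2F$ and $\Delta(G)\cdot h\leq12$. Let $G'\subset G$ be a saturated subsheaf of rank one, and put $\alpha=c_1(G')-c_1(G/G')$. If $\alpha hF\neq0$, then $\alpha H^2$ is nonzero and has the same sign as $\alpha hF$.
\end{lemma}

\begin{proof}
Put $a=\alpha hF$ and $b=\alpha h^2$, so that $\alpha H^2=b+2Na$. The integer $a=2c_1(G')hF-4$ is even, so $a^2\geq4$. Suppose the conclusion fails. Then $ab\leq-2Na^2$.

Since $h$ is nef, the Hodge index theorem shows that the form $(\beta,\beta')\mapsto\beta\beta'h$ on divisor classes has at most one positive eigenvalue. By \eqref{eq-numbers}, its matrix on the span of $h$ and $F$ is $\left(\begin{smallmatrix}4&4\\4&0\end{smallmatrix}\right)$, of signature $(1,1)$. So the form is negative semidefinite on the orthogonal complement of this span. Projecting $\alpha$ to the span gives
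\[
\alpha^2h\leq\frac{ab}{2}-\frac{a^2}{4}\leq-\Bigl(N+\frac14\Bigr)a^2\leq-13 .
\]
On the other hand,
\[
\Delta(G)=-\alpha^2+4c_2(G')+4c_2(G/G').
\]
The second Chern class of a torsion-free sheaf of rank one is an effective curve class or zero. Thus $\Delta(G)\cdot h\geq13$, a contradiction.
\end{proof}

\begin{pro}[The generic fibre]\label{pro-generic}
Let $(G,\varphi)$ be a $\mu$-semistable reflexive Higgs sheaf of rank two on $X$, with
\begin{equation}\label{eq-hyp}
\det G\cong D,\qquad\Delta(G)\cdot F\leq4,\qquad\Delta(G)\cdot h\leq12 .
\end{equation}
Then $X$ is one of the double covers $X(B,g)$, and $G_\eta\cong E_\eta$.
\end{pro}

\begin{proof}
The restriction $G_S$ is a vector bundle with $c_1=h$ and $c_2\leq2$. Suppose it is not $\mu$-semistable. Its maximal destabilising subsheaf is then defined on $X_\eta$, and is preserved by $\varphi$ because $K_X$ is trivial on $X_\eta$. The saturated extension $G'\subset G$ of this subsheaf is $\varphi$-invariant and has $\alpha hF>0$. By Lemma \ref{lemma-sign} it destabilises $(G,\varphi)$. This contradiction shows that $G_S$ is $\mu$-semistable.

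Riemann--Roch gives $\chi(G_S,G_S)=8-\Delta(G_S)\geq4$. By Serre duality $G_S$ is not simple, so it is not $\mu$-stable. Hence there is an exact sequence
\[
0\to\OO(L)\to G_S\to I_Y\otimes\OO(L')\to0
\]
with $Y$ finite, $L+L'=h$ and $Lh=L'h=2$. The Hodge index theorem gives $L^2\leq1$, so $L^2\leq0$ as the intersection form is even. Since
\[
2\geq c_2(G_S)=2-L^2+\mathrm{length}\,Y,
\]
we conclude that $Y$ is empty and $L^2=L'^2=0$.

By Riemann--Roch, $h^0(L)\geq2$. If $S$ were a quartic surface, it would therefore be covered by lines and conics. This is impossible for a K3 surface in characteristic zero. So $X$ is one of the $X(B,g)$.

Let $e_1,e_2$ be the pullbacks to $S$ of the two rulings. Then $e_i^2=0$ and $e_ih=2$, so
\[
\chi(\OO(e_i),G_S)=4-e_i(L+L')=2 .
\]
By Serre duality, there is a nonzero map in one direction or the other between $\OO(e_i)$ and one of $\OO(L),\OO(L')$. All these line bundles have the same degree, so the map is an isomorphism. Thus $\{L,L'\}=\{e_1,e_2\}$.

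The line bundles $\OO(\pm(e_1-e_2))$ have $h^0=h^2=\chi=0$, and hence $h^1=0$. So the sequence splits, and $G_S\cong E_S$ by \eqref{eq-split}. The isomorphisms form a nonempty open subset of the affine space $\Hom(E_\eta,G_\eta)$ over the infinite field $\CC(T)$. This subset has a rational point, so $G_\eta\cong E_\eta$.
\end{proof}

\subsection{Elementary Modifications}\label{sec-em}

Now let $X=X(B,g)$ for a good pair. For a sheaf $J$ supported on finitely many fibres of $f$, write
\[
\chi(J\otimes\OO(m))=j_2m^2+j_1m+j_0,\qquad\delta(J)=j_2-j_1 .
\]
The function $\delta$ is additive. If $\dim J\leq1$, then $\delta(J)\leq0$, with equality exactly when $J$ has finite length.

\begin{lemma}\label{lemma-change}
Let $G'\subset G$ be sheaves of rank two with $c_1(G')hF=4$, and suppose $G/G'$ is supported on finitely many fibres. Then
\[
\Delta(G)\cdot h=\Delta(G')\cdot h+4\,\delta(G/G').
\]
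\end{lemma}

\begin{proof}
Put $J=G/G'$. The fibres are integral, so $c_1(J)=nF$ for some $n$. Since $K_X$ is a multiple of $F$, Riemann--Roch gives $j_2=2n$ and $j_1=ch_2(J)h$. The difference of the two discriminants, multiplied by $h$, is
\[
2n\,c_1(G')hF-4ch_2(J)h=4j_2-4j_1. \qedhere
\]
\end{proof}

\begin{lemma}\label{lemma-kerim}
Let $z\in\RA_p$ be nonzero and not invertible. The kernel, image and cokernel of $z$ on $E_p$ all have rank one on $X_p$, and $\delta=0$.
\end{lemma}

\begin{proof}
We claim that the kernel, image and cokernel of $z$ on $\Sp_p$ have Hilbert polynomials of the form $m^2+3m+c$. If $W_p$ is smooth, this follows from \eqref{eq-split}.

If $W_p$ is a cone, then $z^2=0$ by Lemma \ref{lemma-spectral}. The class group of $W_p$ is generated by a line $\ell$, with $\OO(2\ell)=\OO(1)$. The kernel of $z$ is reflexive of rank one, say $\OO(k\ell)$. As $H^0(\Sp_p(-1))=0$, we have $k\leq1$. The image has reflexive hull $\OO((2-k)\ell)$ and lies in the kernel, so $2-k\leq k$. Hence $k=1$. The kernel and image thus agree with $\OO(\ell)$ outside a finite set. Since $\Sp_p$ has Hilbert polynomial $2m^2+6m+4$, the claim follows.

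The map $X_p\to W_p$ is flat, and pullback changes a Hilbert polynomial $Q(m)$ into $Q(m)+Q(m-2)$. So the three sheaves on $X_p$ have Hilbert polynomials of the form $2m^2+2m+c'$.
\end{proof}

\begin{lemma}\label{lemma-sub}
Every subsheaf $J\subset E_p$ has $\delta(J)\geq0$. If $J\neq0$ and $\delta(J)=0$, then there is a nonzero $z'\in\RA_p$ such that $J$ contains $z'E_p$ at the generic point of $X_p$.
\end{lemma}

\begin{proof}
Choose $z$ as in Lemma \ref{lemma-kerim}, and consider
\[
0\to J\cap\ker z\to J\to z(J)\to0 .
\]
The outer terms are subsheaves of $\ker z$ and $\im z$, which are torsion-free of rank one on $X_p$ with $\delta=0$. Each outer term is either zero or gives a quotient of dimension at most one. So both have $\delta\geq0$, and the first assertion follows.

Suppose $J\neq0$ and $\delta(J)=0$. If $J$ has rank two, take $z'=1$. If $z(J)=0$, take $z'\neq0$ with $zz'=0$. In the remaining case $J$ has rank one and $J\to\im z$ is injective. Its cokernel has $\delta=0$, and hence finite length. Thus $E_p=J\oplus\ker z$ outside a finite set. As $X_p$ is a Cohen--Macaulay surface, the projection onto $J$ extends to an endomorphism $z'$ of $E_p$. By \eqref{eq-endE}, $z'$ lies in $\RA_p$.
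\end{proof}

\begin{pro}[Extensions of least discriminant]\label{pro-minimal}
Let $G$ be a reflexive sheaf on $X$ with $G_\eta\cong E_\eta$. Then $\Delta(G)\cdot h\geq12$. Equality holds if and only if $G\cong E_\xi$ for a line bundle $\xi$ on $\tilde T$, and this $\xi$ is unique up to isomorphism.
\end{pro}

\begin{proof}
For a point $\tilde p\in\tilde T$ over $p$, we have $E_{\xi(\tilde p)}/E_\xi\cong E_p/zE_p$, where $z$ spans the ideal of $\tilde p$ in $\RA_p$. By Lemmas \ref{lemma-change} and \ref{lemma-kerim}, $\Delta(E_\xi)\cdot h$ is therefore independent of $\xi$. It equals $12$ by \eqref{eq-delta}. Uniqueness of $\xi$ follows from \eqref{eq-endE}.

Now let $G$ be given. The $\RA$-module $f_\ast\HHom(E,G)$ is torsion-free and generically of rank one. As $\tilde T$ is smooth, it equals $\pi_\ast\xi$ for a line bundle $\xi$. Evaluation is an isomorphism on the generic fibre, so it gives an exact sequence
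\begin{equation}\label{eq-eval}
0\to E_\xi\to G\to J\to0
\end{equation}
with $J$ supported on finitely many fibres. By Lemma \ref{lemma-change}, it is enough to show that the part of $J$ over any point $p$ has $\delta>0$ unless it is zero.

We work over a neighbourhood of $p$, with local parameter $t$, and suppose $J\neq0$ there. Trivialising $\pi_\ast\xi$ identifies $E_\xi$ with $E$, in such a way that
\begin{equation}\label{eq-maximal}
\RA=f_\ast\EEnd\,E\longrightarrow f_\ast\HHom(E,G)\quad\text{is an isomorphism}.
\end{equation}
Put $J_i=\ker(t^i|_J)/\ker(t^{i-1}|_J)$ for $i\geq1$. Multiplication by $t$ embeds $J_{i+1}$ in $J_i$. The snake lemma for multiplication by $t$ on \eqref{eq-eval} identifies $J_1$ with the nonzero subsheaf
\[
\{e\bmod t:\ e\in E,\ t^{-1}e\in G\}\subset E_p .
\]
Thus all the $J_i$ are subsheaves of $E_p$, and Lemma \ref{lemma-sub} gives
\[
\delta(J)=\sum_i\delta(J_i)\geq\delta(J_1)\geq0 .
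\]

Suppose $\delta(J_1)=0$. Take $z'$ as in Lemma \ref{lemma-sub}, and lift it to a local section $\tilde z$ of $\RA$. Then $t^{-1}\tilde z$ maps $E$ into $G$ away from $X_p$, and also at the generic point of $X_p$. Since $\HHom(E,G)$ is reflexive, $t^{-1}\tilde z$ is a section of $f_\ast\HHom(E,G)$ near $p$. It does not lie in $\RA$, because $z'\neq0$. This contradicts \eqref{eq-maximal}.
\end{proof}

\subsection{The Classification}

Let
\[
P=\ker(\Nm:\Pic\tilde T\to\Pic T).
\]
As $\pi$ is a ramified double cover, $P$ is connected \cite{Mumford}. It is the Prym variety of $\pi$, of dimension $5-1=4$.

\begin{pro}[Classification]\label{pro-class}
A smooth member of $|\OO(4)\otimes A^2|$ carries no $\mu$-semistable Higgs sheaf of class $v$. For a good pair $(B,g)$, the $\mu$-semistable Higgs sheaves on $X(B,g)$ of class $v$ and determinant $D$ are the pairs
\[
(E_\xi,\varphi),\qquad \xi\in P,\quad \varphi\in H^0(T,A^{-1}\otimes B).
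\]
The bundles $E_\xi$ with $\xi\in P$ are $\mu$-stable and pairwise non-isomorphic.
\end{pro}

\begin{proof}
For $\xi\in P$, the bundle $E_\xi$ has determinant $D$ by \eqref{eq-det}. It has class $v$ because $P$ is connected and $E$ has class $v$.

Let $(G,\varphi)$ be $\mu$-semistable of class $v$ and determinant $D$. Its double dual is again a $\mu$-semistable Higgs sheaf. The class $\Delta(G)-\Delta(G^{\vee\vee})$ is effective or zero, and $h$ and $F$ are nef. By \eqref{eq-delta}, $G^{\vee\vee}$ therefore satisfies \eqref{eq-hyp}. Proposition \ref{pro-generic} now proves the first assertion.

On $X(B,g)$, Propositions \ref{pro-generic} and \ref{pro-minimal} give $G^{\vee\vee}\cong E_\xi$ for a unique $\xi$. This $\xi$ lies in $P$ by \eqref{eq-det}. Then $G$ and $G^{\vee\vee}$ have the same Hilbert polynomial, so they are equal. The Higgs fields were computed in Proposition \ref{pro-ext}.

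It remains to prove that $E_\xi$ is $\mu$-stable. Let $G'\subset E_\xi$ be saturated of rank one, and define $\alpha$ as in Lemma \ref{lemma-sign}. Since $E_\xi$ restricts to $\OO(e_1)\oplus\OO(e_2)$ on $S$, we have $\alpha hF\leq0$. Equality would force $G'_S$ to be one of the two summands. This is impossible, because $G'_S$ is defined over $\CC(T)$ and the Galois group exchanges the summands. So $\alpha hF<0$, and Lemma \ref{lemma-sign} gives $\alpha H^2<0$.
\end{proof}

\paragraph{Remark.} The inequalities in \eqref{eq-hyp} also exclude the algebraic counterpart of bubbling. Suppose $(G,\varphi)$ is reflexive and $\mu$-semistable of rank two with determinant $D$, and $c_2(G)+[Z]=c_2(v)$ for an effective curve $Z$, possibly zero. Then Propositions \ref{pro-generic} and \ref{pro-minimal} apply. They show that $G\cong E_\xi$ with $\xi\in P$, and hence that $Z=0$.

\section{Moduli Spaces of Sheaves, PT-Semistable Objects and Instantons}

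We now identify the moduli spaces in Theorem \ref{theorem-main}.

\subsection{Stable Sheaves}

Let $M$ be the Gieseker moduli space of sheaves of class $v$ and determinant $D$ on $X_2$. Since $B\not\cong A$, Propositions \ref{pro-ext} and \ref{pro-class} show that all Higgs fields and all trace-free obstruction groups vanish. Hence $M$ is smooth of dimension four \cite[Section 4.5]{HL}, and its virtual class is its fundamental class.

Applying the construction of Section \ref{sec-Exi} to a Poincar\'e bundle $\mathscr P$ on $\tilde T\times P$ gives a family $\EE$ on $X_2\times P$. The resulting morphism $P\to M$ is bijective. By Zariski's main theorem it is an isomorphism.

\begin{pro}\label{pro-integral}
We have $\int_P\tau(h^2)^4=12288$.
\end{pro}

\begin{proof}
Let $\theta$ be the theta class of $\Pic^0\tilde T$. Normalise $\mathscr P$ so that $c=c_1(\mathscr P)$ lies in $H^1(\tilde T)\otimes H^1(P)$. Then $c^2=-2[\mathrm{pt}]\cdot\theta|_P$ \cite[Chapter VIII, Section 2]{ACGH}. Also $\pi_\ast c=0$, since the norm is trivial on $P$.

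Let $\Gamma\subset X_2$ be the preimage of a general line in $\PP^3$. It is a smooth curve of class $h^2$, finite of degree four over $T$. As the fibres of $f$ are reduced, $\Gamma$ is \'etale over the eight branch points of $\pi$. Hence $\tilde\Gamma=\Gamma\times_T\tilde T$ is smooth. Write $\pi':\tilde\Gamma\to\Gamma$ and $\rho:\tilde\Gamma\to\tilde T$ for the projections, and use the same letters for their products with $P$.

The action of $\RA$ makes $E|_\Gamma$ the pushforward of a line bundle $L$ on $\tilde\Gamma$. Then
\[
\EE|_{\Gamma\times P}\cong\pi'_\ast(L\otimes\rho^\ast\mathscr P).
\]
We apply Grothendieck--Riemann--Roch. Since $\pi_\ast c=0$, the first Chern class of this bundle is pulled back from $\Gamma$, and so has square zero. The product of $\rho^\ast c$ with any class in $H^2(\tilde\Gamma)$ vanishes, and $\rho$ has degree four. Therefore
\[
ch_2(\EE|_{\Gamma\times P})=\tfrac12\,\pi'_\ast\rho^\ast c^2=-4[\mathrm{pt}]\cdot\theta|_P .
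\]
It follows that $\tau(h^2)=4\theta|_P$.

By Poincar\'e's formula, $\theta^4=4!\,[\tilde T]$ in $\Pic^0\tilde T$. The divisor $P$ is a fibre of $\Nm$, which has degree two on $\tilde T$. So $\int_P\theta^4=48$, and $4^4\cdot48=12288$.
\end{proof}

\subsection{PT-Semistable Objects}

Let $C$ be a PT-semistable object of class $-v$ and determinant $D^{-1}$, on $X_1$ or $X_2$. By property (a) of Section \ref{sec-stab}, the sheaf $G=H^{-1}(C)$ is torsion-free and $\mu$-semistable, and $H^0(C)$ has finite length. Thus $(G^{\vee\vee},0)$ satisfies \eqref{eq-hyp}.

On $X_1$ this contradicts Proposition \ref{pro-generic}. On $X_2$, Propositions \ref{pro-generic} and \ref{pro-minimal} give $G^{\vee\vee}\cong E_\xi$ with $\xi\in P$. Then
\[
ch(G^{\vee\vee}/G)+ch(H^0(C))=v+ch(C)=0 .
\]
Both sheaves on the left must vanish, so $C\cong E_\xi[1]$.

Conversely, let $0\to C'\to E_\xi[1]\to C''\to0$ be exact in $\Ap$, with $C'$ and $C''$ nonzero. Then $H^0(C'')=0$, and we have an exact sequence of sheaves
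\[
0\to H^{-1}(C')\to E_\xi\to H^{-1}(C'')\to H^0(C')\to0 .
\]
The sheaf $H^{-1}(C')$ is nonzero, because $\Ext^1(J,E_\xi)=0$ for every sheaf $J$ of dimension at most one. It is not all of $E_\xi$, since otherwise $H^{-1}(C'')$ would lie in $\Coh_{\geq2}\cap\Coh_{\leq1}=0$. So either $H^{-1}(C')$ has rank one, or its cokernel in $E_\xi$ is two-dimensional. In both cases $\mu(H^{-1}(C'))<\mu(E_\xi)$. By property (b), $E_\xi[1]$ is PT-stable.

A flat family of complexes whose fibres are shifted vector bundles is the shift of a family of vector bundles. So the PT moduli space is also $P$. Together with Propositions \ref{pro-ext}, \ref{pro-class} and \ref{pro-integral}, this proves parts (2) and (3) of Theorem \ref{theorem-main}.

\subsection{DT-Instantons}

Give $X_1$ and $X_2$ any K\"ahler forms of class $H$. On each, identify $\det V$ with $D$ and give it a Hermite--Einstein connection. For a solution of \eqref{eq-DT}, the Bianchi identity gives
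\[
\|\bar\partial_\nabla^{\,\ast}u\|^2=-\langle\bar\partial_\nabla F_\nabla^{0,2},u\rangle=0 .
\]
Hence $\nabla$ defines a holomorphic structure on $V$, and $\varphi$ is a holomorphic Higgs field, as in \cite[Section 2.2]{Tanaka}.

We now use the Hitchin--Kobayashi correspondence of \'Alvarez-C\'onsul and Garc\'ia-Prada \cite[Theorem 3.1]{AG}. In our setting it says that a Higgs bundle admits a metric solving the second equation of \eqref{eq-DT} if and only if it is $\mu$-polystable. The metric is unique up to automorphisms of the Higgs bundle.

By Proposition \ref{pro-class}, there are then no solutions on $X_1$. On $X_2$, all solutions have $u=0$. They are the Hermite--Einstein connections on the bundles $E_\xi$ with $\xi\in P$, and all of these occur on $V$ since $P$ is connected. They are irreducible because the $E_\xi$ are stable. The moduli space of irreducible Hermite--Einstein connections is real-analytically isomorphic to that of stable bundles \cite[Chapter 4]{LT}, so the instanton moduli space is $P$.

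At a solution with $u=0$, the linearisation of \eqref{eq-DT} with gauge fixing is, up to nonzero constants, the operator
\[
\bar\partial+\bar\partial^\ast:(\Omega^{0,1}\oplus\Omega^{0,3})(\EEnd_0\,E_\xi)\longrightarrow(\Omega^{0,0}\oplus\Omega^{0,2})(\EEnd_0\,E_\xi);
\]
see \cite[Section 3.1]{Tanaka}. Its cokernel is $\Hom(E_\xi,E_\xi)_0\oplus\Ext^2(E_\xi,E_\xi)_0$, which vanishes by Proposition \ref{pro-ext}. So every solution is regular. This proves part (4), and with it Theorem \ref{theorem-main}.

\paragraph{Remark.} Proposition \ref{pro-class} describes the solutions along the whole deformation of Proposition \ref{pro-def}. There are none on the hypersurfaces, and they form $P$ on the double covers with $B\not\cong A$. When $B\cong A$, they are parametrised by $(\xi,\lambda)\in P\times\CC$, and $\det\varphi=-\lambda^2s$. Compactness thus fails only there, and only because the spectrum of the Higgs field is unbounded.

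\begin{thebibliography}{MNOP}

\bibitem[AG]{AG} L. \'Alvarez-C\'onsul and O. Garc\'ia-Prada, \emph{Hitchin--Kobayashi correspondence, quivers, and vortices}, Comm. Math. Phys. 238 (2003), 1--33.

\bibitem[AHS]{AHS} B. Andreas, D. Hern\'andez Ruip\'erez and D. S\'anchez G\'omez, \emph{Stable sheaves over K3 fibrations}, arXiv:0802.2903.

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of algebraic curves, Vol. I}, Springer, 1985.

\bibitem[BO]{BO} G. Ball and G. Oliveira, \emph{The DT-instanton equation on almost Hermitian 6-manifolds}, arXiv:2006.13399.

\bibitem[BKS]{BKS} L. Baulieu, H. Kanno and I. M. Singer, \emph{Special quantum field theories in eight and other dimensions}, Comm. Math. Phys. 194 (1998), 149--175.

\bibitem[Ba]{Bayer} A. Bayer, \emph{Polynomial Bridgeland stability conditions and the large volume limit}, Geom. Topol. 13 (2009), 2389--2425.

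\bibitem[CL]{CL} Y. Cao and N. C. Leung, \emph{Donaldson--Thomas theory for Calabi--Yau 4-folds}, arXiv:1407.7659.

\bibitem[DT]{DT} S. K. Donaldson and R. P. Thomas, \emph{Gauge theory in higher dimensions}, The geometric universe, Oxford Univ. Press, 1998, 31--47.

\bibitem[FT]{FT} S. Feyzbakhsh and R. P. Thomas, \emph{Rank $r$ DT theory from rank $1$}, J. Amer. Math. Soc. 36 (2023), 795--826.

\bibitem[Ha]{Hartshorne} R. Hartshorne, \emph{Stable vector bundles of rank 2 on $\PP^3$}, Math. Ann. 238 (1978), 229--280.

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge Univ. Press, 2010.

\bibitem[JTU]{JTU} D. Joyce, Y. Tanaka and M. Upmeier, \emph{On orientations for gauge-theoretic moduli spaces}, arXiv:1811.01096.

\bibitem[Ka]{Karpov} I. Karpov, \emph{On the Feyzbakhsh--Thomas programme for Fano 3-folds}, with an appendix joint with M. Moreira, arXiv:2607.13982.

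\bibitem[Ku]{Kuz} A. Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of quadrics}, Adv. Math. 218 (2008), 1340--1369.

\bibitem[La]{Langton} S. G. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975), 88--110.

\bibitem[LLPZ]{LLPZ} C. Li, Z. Liu, A. Perry and X. Zhao, \emph{Generalized Bogomolov--Gieseker inequalities via Frobenius}, arXiv:2610.18595.

\bibitem[Lo1]{Lo1} J. Lo, \emph{Moduli of PT-semistable objects I}, J. Algebra 339 (2011), 203--222.

\bibitem[Lo2]{Lo2} J. Lo, \emph{Moduli of PT-semistable objects II}, Trans. Amer. Math. Soc. 365 (2013), 4539--4573.

\bibitem[LT]{LT} M. L\"ubke and A. Teleman, \emph{The Kobayashi--Hitchin correspondence}, World Scientific, 1995.

\bibitem[MNOP]{MNOP} D. Maulik, N. Nekrasov, A. Okounkov and R. Pandharipande, \emph{Gromov--Witten theory and Donaldson--Thomas theory, I and II}, Compos. Math. 142 (2006), 1263--1304.

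\bibitem[Mo]{Mori} S. Mori, \emph{On a generalization of complete intersections}, J. Math. Kyoto Univ. 15 (1975), 619--646.

\bibitem[Mu]{Mumford} D. Mumford, \emph{Prym varieties I}, Contributions to analysis, Academic Press, 1974, 325--350.

\bibitem[PT]{PT} R. Pandharipande and R. P. Thomas, \emph{Curve counting via stable pairs in the derived category}, Invent. Math. 178 (2009), 407--447.

\bibitem[PaTa]{PaTa} M. Pavel and T. Tajakka, \emph{Projectivity of moduli spaces in the higher-rank DT/PT correspondence}, arXiv:2502.14530.

\bibitem[Ta]{Tanaka} Y. Tanaka, \emph{On the moduli space of Donaldson--Thomas instantons}, arXiv:0805.2192.

\bibitem[Th1]{Thesis} R. P. Thomas, \emph{Gauge theory on Calabi--Yau manifolds}, D.Phil. thesis, University of Oxford, 1997.

\bibitem[Th2]{Thomas} R. P. Thomas, \emph{A holomorphic Casson invariant for Calabi--Yau 3-folds, and bundles on K3 fibrations}, J. Differential Geom. 54 (2000), 367--438.

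\bibitem[To]{Toda} Y. Toda, \emph{Hall algebras in the derived category and higher-rank DT invariants}, Algebr. Geom. 7 (2020), 240--262.

\end{thebibliography}

\end{document}
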